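\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{First-Order Asymptotics of Interacting Populations\\ under Power Law Mutation Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a population that starts from one cell and mutates along the edges of a finite directed graph, with probabilities that are negative powers of $n$. Division and death rates depend on the densities of all traits on the scale $n$. For such populations, the known results on successive invasions concern the exponents $\log Z_v/\log n$; first-order asymptotics of the sizes $Z_v$ were available only without interaction. We prove that, through any finite number of invasions, every subpopulation with positive exponent is equivalent at time $t\log n$ to $U_v(t)n^{x_v(t)}(\log n)^{\theta_v}$, and we describe the transitions between successive expressions of this form. The joint law of the amplitudes $U_v$ is given by a recursion involving stable laws and heteroclinic orbits. This determines the invasion times up to $o(1)$. We assume that each invasion ends at a linearly stable equilibrium, and either that fitnesses are non-zero and distinct or that no tie occurs at an invasion. The first alternative allows all mutation exponents, including mutation probabilities of order $1/n$, and the sequence of resident populations can then be random. For generic symmetric positive definite Lotka--Volterra competition, the result holds on every graph and for all times.
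\end{abstract}
\textbf{MSC2020 subject classifications:} 60J27, 60J80, 60F17, 92D15, 92D25.

\section{Introduction and presentation of the model}

Let $(V,E)$ be a finite directed graph without self-loops. Its vertices are the traits a cell may carry, its edges are the possible mutations, and $0\in V$ is the wild type. Given a scaling parameter $n\in\mathbb N$, let $Z_v(t)=Z_v^{(n)}(t)$ count the cells of trait $v$ at time $t$, and let $X:=Z/n\in\R_+^V$ be the vector of densities. At time $0$ there is a single cell, of trait $0$.

A cell of trait $v$ divides at rate $\alpha_v(X)$ and dies at rate $\beta_v(X)$. We assume that $\alpha_v$ and $\beta_v$ are of class $C^1$ on $\R_+^V$ and that, with $\lambda_v:=\alpha_v-\beta_v$,
\[
0<\alpha_v\le\overline\alpha<\infty,\qquad \beta_v\ge0,\qquad \lambda_0(0)>0 .
\]
When a cell of trait $u$ divides, each daughter independently takes the trait $v$ with probability $\mu^{(n)}(u,v)$, for $(u,v)\in E$, and otherwise keeps the trait $u$. We work under \textit{power law mutation rates}: every edge has a label $\ell(u,v)>0$, and
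\[
n^{\ell(u,v)}\mu^{(n)}(u,v)\underset{n\to\infty}{\longrightarrow}\mu(u,v)\in(0,\infty).
\]
Constant rates give the branching population of \cite{B}. The main interacting example is Lotka--Volterra competition,
\begin{equation}\label{LV}
\alpha_v(\xi)=b_v,\qquad \beta_v(\xi)=d_v+\sum_{w\in V}c_{vw}\xi_w,\qquad g_v:=b_v-d_v,
\end{equation}
with $d_v,c_{vw}\ge0$. Over bounded times, the densities follow the system
\begin{equation}\label{ODE}
\dot\xi_v=\xi_v\lambda_v(\xi),\qquad v\in V.
\end{equation}

Biologically, a branching process describes a tumor or a microbial culture until resources become limiting. Afterwards evolution proceeds by selective sweeps, each of which changes the growth rates of all traits. One wants to know when the sweeps occur and how many mutants are present at a given moment. An exponent determines a size only up to a factor $n^{o(1)}$, and a time only up to $o(\log n)$, whereas the macroscopic part of a sweep lasts a time of order $1$. Theorem \ref{main} gives sizes up to a factor $1+o(1)$, from the initial expansion through saturation and the subsequent sweeps. It has three consequences.

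First, the density process is uniformly close, on the $\log n$ time scale, to a concatenation of randomly shifted orbits of \eqref{ODE}. Each invasion takes place at a time $s\log n-\vartheta\log\log n+\Theta+o(1)$, and the three coefficients are identified.

Second, the sources of randomness are located. New randomness enters only when a trait with positive growth rate has exponent $0$. It is then carried deterministically through all later invasions.

Third, when fitnesses are distinct, ties between exponents no longer stop the analysis. Several traits may invade together, a trait may appear or vanish during an invasion, and residents may produce a mutant at a rate of order $1$. The exponents themselves can then have a random limit, even when the initial lineage survives.

In \cite{B}, Brouard obtains the first-order asymptotics for constant rates when no trait grows faster than the wild type. Neutral mutations produce powers of $\log n$, and the limit depends on a single random variable. In \cite{BL}, Brouard and Leman allow selective mutations and show that each contributes an independent stable variable. Stable and Mittag--Leffler laws had appeared in related mutation models in \cite{DMo,CA,NCA}. All these works exclude interaction between cells. Before the first invasion, our theorem recovers the asymptotic trait sizes of \cite{B,BL} away from the event times defined below, and we claim no novelty for that phase.

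In \cite{DM}, Durrett and Mayberry introduce piecewise affine limits for the exponents in a Moran model. For populations with competition such limits are proved by Bovier, Coquille and Smadi \cite{BCS}, by Champagnat, M\'el\'eard and Tran \cite{CMT}, and, on a general finite graph, by Coquille, Kraut and Smadi \cite{CKS}; see also \cite{EK,BK}. In \cite{CKS} all labels are equal, their inverse is not an integer, and the construction stops when an invasion coincides with another invasion, an appearance or an extinction. The slope rules below extend those of these papers. We also borrow from them the comparison of rare traits with branching processes with immigration.

In \cite{BHKK}, Barbour, Hamza, Kaspi and Klebaner show that a population escaping from a boundary equilibrium follows a deterministic orbit with a random time shift. Sharp approximations and hitting times for an invading mutant are obtained by Bansaye, Erny and M\'el\'eard \cite{BEM}. These results concern one invasion started by a few individuals. A single sweep with recurrent mutations is studied by Smadi \cite{S}. For diffusions with small noise, Bakhtin \cite{Ba} propagates random amplitudes from one saddle point to the next, and our recursion is in the same spirit.

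Section \ref{S2} constructs the limit and states the results. Section \ref{S3} checks the construction. Section \ref{S4} follows the process across one event, and Section \ref{S5} treats the whole trajectory. Two lemmas on differential equations are proved in the Appendix.

\section{Main results and biological interpretation}\label{S2}

Throughout,
\[
L:=\log n,\qquad q_{uv}(\xi):=2\alpha_u(\xi)\mu(u,v).
\]
The symbol $\sim$ means that the ratio tends to $1$, and ``with high probability'' means with probability tending to $1$ as $n\to\infty$.

\subsection{Heuristics}

Most of the time $X$ is close to an equilibrium $\xi$, and trait $v$ has \textit{fitness} $f_v=\lambda_v(\xi)$. A large subpopulation grows at rate $f_v$, unless it is fed by mutations from a trait that grows faster. The exponents therefore move linearly until one of them reaches $0$ or $1$, or until a new mutational influx becomes relevant. We call such a time an \textit{event}.

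Near an event there are three scales. Traits of exponent $1$ follow an orbit $\phi$ of \eqref{ODE}. Traits of positive exponent follow a linear system in the environment $\phi$, whose coefficients no longer depend on $n$ after rescaling. Traits of exponent $0$ behave as independent birth and death processes with immigration.

Sizes depend on the environment through $\exp\int\lambda_v(X)$, over times of order $L$. It is therefore not enough to know that $X$ is uniformly close to $\phi$. We prove that $\int|X-\phi|\to0$, and show that this quantity controls the error on both smaller scales.

\subsection{Notations and definitions}

\begin{definition}[Equilibria]
Let $\xi$ be an equilibrium of \eqref{ODE} with support $R\subset S\subset V$. It is \textit{stable in $S$} if all eigenvalues of the Jacobian at $\xi$ of the system restricted to $\R_+^S$ have negative real part. It is \textit{non-resonant} if the numbers $\lambda_v(\xi)$, $v\notin R$, are non-zero and pairwise distinct.
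\end{definition}

The Jacobian is block triangular. Stability in $S$ thus implies stability in $R$, and $\lambda_v(\xi)<0$ for $v\in S\setminus R$. The origin is stable in $\emptyset$.

\begin{definition}[Tight edges]
Let
\[
\mathcal P:=\{x\in\R^V:\ 0\le x_v\le1\text{ for }v\in V,\quad x_v\ge x_u-\ell(u,v)\text{ for }(u,v)\in E\}.
\]
At $x\in\mathcal P$, an edge $(u,v)$ is \textit{tight} if $x_v=x_u-\ell(u,v)$, and \textit{slack} otherwise. We write $u\to v$ for a tight edge, and $u\preceq v$ if a possibly empty path of tight edges leads from $u$ to $v$. A trait $v$ is \textit{present} if $x_v>0$, \textit{marginal} if $x_v=0$ and a tight edge enters $v$, and \textit{absent} otherwise.
\end{definition}

Tight edges form an acyclic graph. They start at present traits and never enter a trait of exponent $1$.

A \textit{monomial} on an open interval is an expression $U(t)n^{x(t)}L^\theta$, where $x$ is affine, $\theta\in\R$, and $U$ is a polynomial that is positive on the interval. Consider a finite sum of monomials on $(s,\infty)$ whose exponents agree at $s$. Its \textit{leading part} is the sum of those terms that maximize first the slope of $x$ and then $\theta$. It is a monomial, and is equivalent to the full sum uniformly on compact sets.

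\begin{definition}[Profile]
A profile on an open interval consists of an equilibrium $\xi$ that is stable in its support $R$, an affine map $x$ with values in $\mathcal P$, and a monomial
\[
M_v(t)=U_v(t)\,n^{x_v(t)}L^{\theta_v}
\]
for each present trait. With $f_v:=\lambda_v(\xi)$ and $\kappa_v:=x_v'$, we require the following.
\begin{itemize}
\item[(P1)] Each inequality defining $\mathcal P$ is strict on the whole interval or an equality on the whole interval. Moreover $x_v=1$ if and only if $v\in R$, and then $M_v=n\xi_v$.
\item[(P2)] If $v$ is present, then $\kappa_v=\max\{f_u:u\preceq v\}$. If $v$ is marginal, then $f_v<0$.
\item[(P3)] If $v$ is present, then uniformly for $t$ in any compact subinterval $[t_1,t_2]$,
\[
M_v(t)\sim M_v(t_1)n^{f_v(t-t_1)}+L\sum_{u\to v}q_{uv}(\xi)n^{-\ell(u,v)}\int_{t_1}^tM_u(t')n^{f_v(t-t')}dt' .
\]
\end{itemize}
\end{definition}

Slack edges from present traits may be added to the sum in (P3). Indeed $f_v\le\kappa_v$, so their terms are $O(n^{x_v(t)-c})$ for some $c>0$.

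\subsection{Construction of the limit}\label{constr}

We construct random event times $0=s_0<s_1<\cdots$ and a random profile on each interval $(s_j,s_{j+1})$. Once the exponents just after $s_j$ are known, $s_{j+1}\le\infty$ is the first time at which one of the strict inequalities in (P1) becomes an equality.

\medskip\noindent\textbf{Initialization.} Let $W=0$ with probability $\beta_0(0)/\alpha_0(0)$, and otherwise let $W$ be exponential with mean $\alpha_0(0)/\lambda_0(0)$. Take $\xi=0$. If $W>0$, set $M_0(t)=Wn^{\lambda_0(0)t}$ and let all other traits be absent. If $W=0$, all traits are absent forever.

\medskip\noindent\textbf{Induction.} Let $s=s_j<\infty$ with $j\ge1$, and let $a=a_j:=(s_{j-1}+s_j)/2$. The superscripts $-$ and $+$ refer to the profiles before and after $s$. Tightness refers to $x(s)$, and
\[
A:=\{v:x_v(s)>0\},\qquad B:=V\setminus A,\qquad S:=\{v:x_v(s)=1\}.
\]

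\textbf{1. The environment.} If $S=R^-$, set $\vartheta=0$ and $\phi\equiv\xi^+:=\xi^-$. Otherwise $s$ is an \textit{invasion}, and the traits $w\in S\setminus R^-$ are the \textit{invaders}. No tight edge enters an invader, so $f_w^-=\kappa_w^->0$, and $U^-_w$ is constant by (P3). Let $\phi:\R\to\R_+^S$ be the unique solution of \eqref{ODE} (see Lemma \ref{orbit}) such that
\begin{equation}\label{phi}
\phi(r)\to\xi^-\quad\text{and}\quad e^{-f_w^-r}\phi_w(r)\to U_w^-\quad(w\in S\setminus R^-)\qquad\text{as }r\to-\infty .
\end{equation}
The invasion is \textit{admissible} if $\phi(r)$ converges, as $r\to+\infty$, to an equilibrium $\xi^+$ that is stable in $S$, and at least one of the following conditions holds.
\begin{itemize}
\item[(N)] All equilibria met so far, including $\xi^+$, are non-resonant.
\item[(T)] There is one invader, and every trait of $B$ is absent both before $s$ and at $s$.
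\end{itemize}
The construction stops at an invasion that is not admissible. Otherwise set $\vartheta:=\theta_w^-/f_w^-$ for an invader $w$. Under (N) this is $0$ for every invader, by Proposition \ref{welldef}. In all cases let
\[
\tau:=sL-\vartheta\log L,\qquad r_a:=aL-\tau,\qquad \Pi_v(r):=\exp\int_0^r\lambda_v(\phi(r'))dr' .
\]

\textbf{2. Traits of positive exponent.} Let $(y_v)_{v\in A}$ solve
\begin{equation}\label{lin}
\dot y_v=\lambda_v(\phi(r))y_v+I_v(r),\qquad I_v(r):=\sum_{u\to v}q_{uv}(\phi(r))y_u(r),
\end{equation}
with $y_v(r_a)=n^{-x_v(s)}M_v^-(a)$. We use the notation $I_v$ for $v\in B$ as well. Let $G_{uv}(r,r')$ be coordinate $v$ at time $r'$ of the solution that equals the $u$-th unit vector at time $r$. It does not depend on $n$, and vanishes unless $u\preceq v$.

For $u\preceq v$, let $\Lambda^\pm_{uv}$ be the largest value of $f^\pm$ on the tight paths from $u$ to $v$. Let $m_{uv}^\pm+1$ be the largest number of vertices with this value on one such path. By Lemma \ref{green}, there are constants $C_{uv}^\pm>0$, given by integrals along $\phi$, such that as $r\to+\infty$
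\begin{equation}\label{G}
G_{uv}(-r,0)\sim C_{uv}^-r^{m_{uv}^-}e^{\Lambda_{uv}^-r},\qquad G_{uv}(0,r)\sim C_{uv}^+r^{m_{uv}^+}e^{\Lambda_{uv}^+r}.
\end{equation}
For $v\in A$ put
\begin{equation}\label{yhat}
\widehat y_v:=\sum_{u\preceq v:\ \Lambda_{uv}^-=\kappa_u^-}C_{uv}^-\,U_u^-(a)\,(s-a)^{m_{uv}^-}\,L^{\theta_u^-+m_{uv}^--\vartheta\kappa_u^-},
\end{equation}
and let $M_v^+$ be the leading part of
\begin{equation}\label{out}
\sum_{u\preceq v}\widehat y_u\,C_{uv}^+\,(t-s)^{m_{uv}^+}\,L^{m_{uv}^++\vartheta\Lambda_{uv}^+}\,n^{x_v(s)+\Lambda_{uv}^+(t-s)} .
\end{equation}

\textbf{3. Traits of exponent zero.} Fix $v\in B$. Write $f:=f_v^+$ and $k^+:=\max\{\kappa_u^+:u\to v\}$, with $\max\emptyset=-\infty$. Given the past, the variables introduced below are independent for different traits.
\begin{itemize}
\item[(a)] \textit{$k^+>\max(f,0)$.} Let $M_v^+$ be the leading part of $(k^+-f)^{-1}\sum_{u\to v}q_{uv}(\xi^+)n^{-\ell(u,v)}M_u^+$.

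\item[(b)] \textit{$\max(k^+,f)\le0$.} Let $x_v=0$ after $s$.

\item[(c)] \textit{$f>0$, $f\ge k^+$, and $s$ is not an invasion.} If no tight edge enters $v$, it stays absent. Otherwise, note that the quantities in \eqref{G} are the same for both signs. Let $i$ range over the pairs $(z,u)$ with $z\preceq u\to v$ and $\Lambda_{zu}=\kappa_z^-$, and set
\[
\Lambda_i:=\Lambda_{zu},\quad \rho_i:=\Lambda_i/f\in(0,1],\quad \gamma_i:=\theta_z^-+m_{zu},\quad J_i(t):=q_{uv}(\xi^+)C_{zu}U_z^-(a)(t-a)^{m_{zu}} .
\]
For $\rho_i<1$, take independent stable variables with $\E e^{-p\Sigma_i}=\exp(-p^{\rho_i})$. With $\alpha:=\alpha_v(\xi^+)$, let $M_v^+$ be the leading part of
\begin{equation}\label{birth}
n^{f(t-s)}\Big[\sum_{i:\rho_i=1}L^{\gamma_i+1}\int_s^tJ_i(t')dt'+\sum_{i:\rho_i<1}\frac{\alpha}{f}\Big(\frac{\pi J_i(s)L^{\gamma_i}}{\alpha\sin(\pi\rho_i)}\Big)^{1/\rho_i}\Sigma_i\Big].
\end{equation}

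\item[(d)] \textit{$f>0$, $f\ge k^+$, and $s$ is an invasion.} Under (T), $v$ stays absent. Under (N), define
\[
I_v^\infty:=\lim_{n\to\infty}I_v,\qquad H_v(r):=\int_r^\infty\frac{\alpha_v(\phi(r'))}{\Pi_v(r')}dr',\qquad D_v:=\lim_{n\to\infty}\frac{M_v^-(a)}{\Pi_v(r_a)},
\]
with $D_v=0$ if $v$ is not present before $s$. Take a Poisson point process on $[-\infty,\infty)$ with intensity
\begin{equation}\label{nu}
\nu_v(dr):=\frac{D_v}{H_v(-\infty)}\delta_{-\infty}(dr)+\frac{I_v^\infty(r)}{\Pi_v(r)H_v(r)}dr .
\end{equation}
Attach to each point $r$ an independent exponential variable of mean $H_v(r)$, and let $Y_v$ be the sum of these variables. If $Y_v=0$, then $v$ is absent after $s$. Otherwise
\[
M_v^+(t):=Y_v\Big(\lim_{r\to\infty}e^{-fr}\Pi_v(r)\Big)n^{f(t-s)} .
\]
\end{itemize}
The points in (d) represent the cells whose lineages survive. Those at $-\infty$ come from the declining population that existed before the invasion.

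Let $T^*$ be the time of the first non-admissible invasion if there is one, and $T^*:=\sup_js_j\le\infty$ otherwise.

\begin{proposition}\label{welldef}
Each step of the construction is well defined and produces a profile. Moreover:
\begin{itemize}
\item[(i)] For $v\in A$, $n^{x_v(s)}y_v(tL-\tau)$ is equivalent to $M_v^-(t)$ uniformly on compact subsets of $[a,s)$, and to $M_v^+(t)$ uniformly on compact subsets of $(s,\infty)$.
\item[(ii)] As long as all equilibria met are non-resonant, every $\theta_v$ is $0$ and every $U_v$ is constant between events.
\item[(iii)] Only finitely many events can occur in a row without an invasion.
\end{itemize}
\end{proposition}

\subsection{First-order asymptotic results}

We add an index $j$ to the objects constructed at $s_j$. For a random interval $(s,s')$, \textit{locally uniformly} means uniformly on $[s+\epsilon,(s'-\epsilon)\wedge\epsilon^{-1}]$ for every $\epsilon>0$, and similarly for half-open intervals.

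\begin{theorem}\label{main}
The processes $Z^{(n)}$ and the construction of Subsection \ref{constr} can be realized on one probability space so that the following convergences hold in probability.
\begin{itemize}
\item[(i)] \textbf{Between events.} For $j\ge0$, on $\{s_j<T^*\}$, locally uniformly in $t\in(s_j,s_{j+1})$,
\[
\frac{Z_v^{(n)}(t\log n)}{n^{x_v(t)}(\log n)^{\theta_v}}\longrightarrow U_v(t)>0\qquad\text{if $v$ is present.}
\]
In the same sense, $Z_v^{(n)}(tL)\to0$ if $v$ is absent, and $L^{-1}\log^+Z_v^{(n)}(tL)\to0$ if $v$ is marginal.
\item[(ii)] \textbf{Across events.} For $j\ge1$, on $\{s_j<T^*\}$, locally uniformly in $t\in[a_j,s_{j+1})$,
\[
\Big|\frac{Z^{(n)}(tL)}n-\phi_j(tL-\tau_j)\Big|\longrightarrow0,\qquad
\frac{Z_v^{(n)}(tL)}{n^{x_v(s_j)}y_{j,v}(tL-\tau_j)}\longrightarrow1\quad\text{if }x_v(s_j)>0 .
\]
\item[(iii)] \textbf{Exponents.} For $T>0$, on $\{T<T^*\}$, $L^{-1}\log^+Z_v^{(n)}(tL)\to x_v(t)$ uniformly on $[0,T]$, for all $v\in V$.
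\end{itemize}
\end{theorem}

\begin{corollary}[Invasion times]\label{times}
Let $\epsilon>0$. Consider the event that $s_j<T^*$, that $w$ is an invader at $s_j$, and that $\phi_{j,w}$ first reaches $\epsilon$ at a finite time $\Theta$, with positive derivative. On this event, in probability,
\[
\inf\{t\ge a_jL:Z_w^{(n)}(t)\ge\epsilon n\}-\big(s_j\log n-\vartheta_j\log\log n\big)\longrightarrow\Theta .
\]
If $w$ is the only invader, the condition on $\Theta$ holds for $\epsilon$ small in terms of $(\xi^-,w)$, and $\Theta=C-(\log U_w^-)/f_w^-$, where $C$ depends only on $\xi^-$, $w$ and $\epsilon$.
\end{corollary}

For the standard competition models, admissibility can be checked in advance.

\begin{corollary}[Lotka--Volterra competition]\label{corLV}
In \eqref{LV}, assume that $c+c^{\top}$ is positive definite, or that all $c_{vw}$ equal one positive constant. Let $(g_v)_{v\in V}$ lie outside a certain finite union of hyperplanes, depending only on $c$. Then, for every edge set and all labels, every invasion is admissible. If in addition $c$ is symmetric, there are finitely many events and $T^*=\infty$.
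\end{corollary}

\begin{remark}
\begin{itemize}
\item[1.] \textbf{Sources of randomness.} Besides $W$, the limit depends only on the variables $\Sigma_i$ and $Y_v$. When none of these is drawn, it is a function of $W$. This extends the main conclusion of \cite{B} beyond saturation.
\item[2.] \textbf{Branching populations.} With constant rates, replacing $n$ by a large power of $n$ postpones the first invasion beyond any given horizon. This is the setting of \cite{B,BL}. Those papers also split each trait according to its mutational pathways, which we do not do here.
\item[3.] \textbf{Variants.} If only one daughter can mutate, as in \cite{BL,CKS}, the proof is the same with the factor $2$ removed from $q_{uv}$. The single initial cell may be replaced by states that fit a profile in the sense of Definition \ref{fit}. To use (N), that profile must have $\theta_v=0$ and constant $U_v$.
\item[4.] \textbf{Scope.} Condition (T) corresponds to the exclusions made in \cite{CKS}, but permits neutral mutations. Condition (N) puts no restriction on the labels. We do not treat invasions at which both fail, orbits that do not converge to a linearly stable equilibrium, or times beyond an accumulation of invasions.
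\end{itemize}
\end{remark}

\subsection{Three examples}

Take $V=\{0,1,2\}$ and the rates \eqref{LV}, and work on $\{W>0\}$. In the first two examples $c_{vw}\equiv1$, and the edges are $(0,1)$ and $(1,2)$, with labels $\ell_0,\ell_1<1$.

\textbf{Competition changes the stable index.} Let $g_0<g_1<g_2$ and $g_1(1-\ell_0)/g_0<\ell_1$. Trait $1$ appears before the wild type saturates, and trait $2$ appears afterwards. At saturation $\phi_0(r)=We^{g_0r}/(1+We^{g_0r}/g_0)$, so the amplitude of trait $1$ is multiplied by $g_0/W$. Just after trait $2$ has appeared,
\[
U_1=\frac{g_0b_1}{g_1W}\Big(\frac{\pi q_{01}W}{b_1\sin(\pi\rho)}\Big)^{1/\rho}\Sigma,\qquad
U_2=\frac{b_2}{g_2-g_0}\Big(\frac{\pi q_{12}U_1}{b_2\sin(\pi\rho')}\Big)^{1/\rho'}\Sigma' .
\]
Here $\Sigma$ has index $\rho=g_0/g_1$ and $\Sigma'$ has index $\rho'=(g_1-g_0)/(g_2-g_0)$. Without competition the second index would be $g_1/g_2>\rho'$. A driver that arises after saturation thus brings a random factor with a heavier tail.

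\textbf{A neutral step accelerates a later sweep.} Let $g_0=g_1<g_2$ and $1-g_0/g_2<\ell_0+\ell_1<1$. Then \eqref{birth} gives $\theta_1=1$ and $\theta_2=g_2/g_0$. The invasions by $0$ and by $2$ satisfy (T), and the second occurs at time
\[
\frac{g_2}{g_0(g_2-g_0)}\big((\ell_0+\ell_1)\log n-\log\log n\big)+\Theta+o(1).
\]

\textbf{A random final state.} Take the edges $(0,1)$ and $(0,2)$, both with label $1$. Let $g=(1,3,\frac14)$, and let $c$ be symmetric with $c_{vv}=1$, $c_{01}=c_{02}=\frac12$ and $c_{12}=0$. Condition (N) holds at every invasion. After the wild type saturates at $t=1$, trait $1$ grows at rate $\frac52$, while trait $2$ is marginal, with fitness $-\frac14$. At $t=\frac75$, trait $1$ replaces the wild type. Trait $2$ then has $f=\frac14$, but its source declines, with $k^+=-\frac12$. Hence $\nu_2$ has finite positive total mass $|\nu_2|$. The final equilibrium is $(0,3,0)$ with probability $e^{-|\nu_2|}\in(0,1)$, and $(0,3,\frac14)$ otherwise.

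\section{Properties of the limit (Proposition \ref{welldef})}\label{S3}

In the proofs, $c$ and $C$ are positive constants whose values may vary. They can depend on the part of the limit already constructed, but not on $n$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{orbit}
Let $\xi^-$ be stable in its support $R^-\subset S$. Suppose that $f_w^-=\lambda_w(\xi^-)>0$ and $U_w^->0$ for $w\in S\setminus R^-$.
\begin{itemize}
\item[(i)] Exactly one solution $\phi:\R\to\R_+^S$ of \eqref{ODE} satisfies \eqref{phi}, and $\int_{-\infty}^0|\phi-\xi^-|<\infty$. It is constant if $S=R^-$.
\item[(ii)] Suppose that $\phi$ converges at $+\infty$ to an equilibrium $\xi^+$ that is stable in $S$. Then $\int_0^\infty|\phi-\xi^+|<\infty$. Let $r_n\to-\infty$, and let $\psi^n:[r_n,\infty)\to\R_+^S$ solve
\begin{equation}\label{pert}
\dot\psi_v^n=\psi_v^n\big(\lambda_v(\psi^n)+e_v^n(r)\big),\qquad\text{where }\int_{r_n}^\infty|e^n|\to0 .
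\end{equation}
If $\psi^n(r_n)\to\xi^-$ and $e^{-f_w^-r_n}\psi_w^n(r_n)\to U_w^-$ for $w\in S\setminus R^-$, then
\[
\sup_{r\ge r_n}|\psi^n(r)-\phi(r)|+\int_{r_n}^\infty|\psi^n-\phi|\longrightarrow0 .
\]
\end{itemize}
\end{lemma}

In particular, $e^{-f_v^\pm r}\Pi_v(r)$ has a finite positive limit as $r\to\pm\infty$.

\begin{lemma}\label{green}
For $u\preceq v$ in $A$, the equivalences \eqref{G} hold. Moreover,
\[
G_{uv}(r,r')\le C(1+r'-r)^{m_{uv}^\pm}e^{\Lambda_{uv}^\pm(r'-r)},
\]
with the sign $-$ for $r\le r'\le0$ and the sign $+$ for $0\le r\le r'$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{welldef}]
The initialization is a profile satisfying (ii). We consider an induction step.

\textbf{Step 1: Traits of $A$.} If $(u,v)$ is tight at $s$, then $\kappa_u^-\ge\kappa_v^-$, with strict inequality when the edge is slack before $s$. Also $f_v^-\le\kappa_v^-$ for $v\in A$, by (P2). Hence
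\begin{equation}\label{order}
\Lambda_{uv}^-\le\kappa_u^-\quad\text{and}\quad\kappa_v^-\le\kappa_u^-\qquad\text{for }u\preceq v\text{ in }A .
\end{equation}
By (P2), every $v\in A$ has a \textit{driver}, that is, a trait $z\preceq v$ with $f_z^-=\kappa_z^-=\kappa_v^-$. A driver satisfies $\Lambda_{zv'}^-=\kappa_z^-$ whenever $z\preceq v'\in A$.

Since $r_a=(a-s)L+\vartheta\log L$, we have for $r\ge r_a$
\begin{equation}\label{ysum}
y_v(r)=\sum_{u\preceq v}U_u^-(a)L^{\theta_u^--\vartheta\kappa_u^-}e^{\kappa_u^-r_a}G_{uv}(r_a,r).
\end{equation}
Take $r=0$ and apply \eqref{G}. The terms with $\Lambda_{uv}^-<\kappa_u^-$ are $O(n^{-c})$. The others, which include a driver, give \eqref{yhat}. Thus $y_v(0)\sim\widehat y_v$. The identity $y_v(r)=\sum_uy_u(0)G_{uv}(0,r)$ now gives the second half of (i), and $\kappa_v^+=\max\{f_u^+:u\preceq v\}$.

For the first half of (i), fix $\delta>0$. On $[r_a,(s-\delta)L-\tau]$, both the supremum and the integral of $|\phi-\xi^-|$ tend to $0$. Compare the variation of constants formula for \eqref{lin} with (P3) before $s$. All terms are non-negative, so the claim follows by induction along the tight edges.

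For $v\in S$ we have $y_v(r_a)\sim\phi_v(r_a)$, and $y_v/\phi_v$ is constant. Therefore $M_v^+=n\xi_v^+$ for $v\in R^+$, while $\kappa_v^+=f_v^+<0$ for $v\in S\setminus R^+$.

\textbf{Step 2: The influx into $v\in B$.} Let $k^-:=\min\{\kappa_u^-:u\to v\}$, with $\min\emptyset=\infty$. By Step 1 and (P2),
\begin{equation}\label{dich}
\begin{cases}
k^->0&\text{if $v$ is absent before $s$},\\
f_v^-<0\ \text{ and }\ f_v^-\le\kappa_v^-\le k^-&\text{otherwise.}
\end{cases}
\end{equation}
Suppose that a tight edge enters $v$, since otherwise $I_v=0$. Lemma \ref{green}, \eqref{order} and \eqref{ysum} give
\begin{equation}\label{Ibound}
I_v(r)\le CL^Ce^{k^-r}\quad(r_a\le r\le0),\qquad I_v(r)\le CL^Ce^{k^+r}\quad(0\le r\le L).
\end{equation}

Suppose next that $s$ is not an invasion. With the notation of (c), uniformly on compact subsets of $(a,\infty)$,
\begin{equation}\label{modes}
I_v((t-s)L)\sim\sum_iJ_i(t)L^{\gamma_i}n^{\Lambda_i(t-s)} .
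\end{equation}
Indeed, by \eqref{ysum} and \eqref{G}, the pair $(z,u)$ contributes a monomial of exponent
\[
\kappa_z^-(t-s)-(\kappa_z^--\Lambda_{zu})(t-a).
\]
If $\Lambda_{zu}<\kappa_z^-$, this term is negligible compared with that of $(z',u)$, where $z'$ is a driver of $z$. We also obtain $k^+=\max_i\Lambda_i$ and $\Lambda_i\ge k^-$. If $f\ge0$, then \eqref{dich} shows that all $\Lambda_i$ are positive. Thus $\rho_i\in(0,1]$ in case (c), and in case (b) with $f=0$ no tight edge can enter $v$.

\textbf{Step 3: The non-resonant case.} Suppose that all equilibria met, including $\xi^+$, are non-resonant. Only the first vertex of a tight path can belong to $S\supset R^\pm$. Hence $f^-$ and $f^+$ are injective on each tight path. It follows that all $m_{uv}^\pm$ vanish and that all $\rho_i<1$ in (c). This gives (ii) by induction.

Consequently $y(0)$ converges to a positive vector, so $I_v^\infty$ exists. If a tight edge enters $v$, then $I_v^\infty(r)\sim ce^{k^+r}$ as $r\to\infty$. The bounds \eqref{Ibound} hold without the factor $L^C$, and the second holds for all $r\ge0$. If $v$ is not absent before $s$, then \eqref{dich} shows that $H_v(-\infty)$ is finite and that $D_v$ exists and is finite.

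When finite, $k^\pm$ equals $f_z^\pm$ for some $z\preceq v$ with $z\ne v$. So $k^\pm\ne f_v^\pm$. In case (d) we deduce $k^+<f$, and $k^->\min(0,f_v^-)$ by \eqref{dich}. Setting $I_v=0$ before $r_a$, we get, for $n_0$ large,
\begin{equation}\label{dom}
\int_\R\sup_{n\ge n_0}I_v(r)\,\min\big(1,\Pi_v(r)^{-1}\big)dr<\infty .
\end{equation}
The exponential formula for Poisson processes gives
\begin{equation}\label{LT}
\E e^{-pY_v}=\exp\Big(-\frac{D_v}{p^{-1}+H_v(-\infty)}-\int_\R\frac{I_v^\infty(r)\,dr}{\Pi_v(r)(p^{-1}+H_v(r))}\Big).
\end{equation}
The product $\Pi_vH_v$ is bounded away from $0$, as one sees by restricting the integral in $H_v(r)$ to $[r,r+1]$. By \eqref{dom}, the right-hand side of \eqref{LT} tends to $1$ as $p\to0$, so $Y_v$ is finite. Moreover $\Pi_vH_v\to\alpha_v(\xi^+)/f$ at $+\infty$. If $k^+\ge0$, then $\nu_v$ has infinite mass and $Y_v>0$ almost surely.

\textbf{Step 4: The new profile.} In every case $\kappa_u^+\le\kappa_v^+$ along tight edges, $\kappa^+\ge0$ on $B$, and $\kappa^+\le0$ on $S$. So $x$ stays in $\mathcal P$ just after $s$, and (P1) holds until the next event.

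Every trait $v$ that is present after $s$ satisfies $\kappa_v^+=\max\{f_u^+:u\preceq v\}$, with tightness at $s$. Along a tight path from a maximizer to $v$, the slope $\kappa^+$ is constant, so this path stays tight. A marginal trait can arise only in case (b) with $k^+=0$. Then $f<0$, by Step 2 if $s$ is not an invasion and by admissibility if it is. This proves (P2).

For $v\in A$, (P3) follows from (i) and the variation of constants formula for \eqref{lin}, because $|\phi-\xi^+|$ is integrable and vanishes at $+\infty$. In case (a), the influx in (P3) is equivalent to $(k^+-f)M_v^+$. Integration by parts then shows that the right-hand side of (P3) is equivalent to $M_v^+(t)$. In cases (c) and (d) with $k^+<f$, no tight edge enters $v$ after $s$ and $U_v^+$ is constant. If $k^+=f$, we are in case (c), and (P3) follows from \eqref{birth} and \eqref{modes}.

Finally, at an event that is not an invasion no slope decreases. Indeed, for $v\in A$ the set $\{u:u\preceq v\}$ at $s$ contains the corresponding set before $s$, and for $v\in B$ we have $\kappa_v^-\le0\le\kappa_v^+$. Some slope increases, since otherwise $x$ would leave $\mathcal P$. The slopes belong to the finite set $\{0\}\cup\{f_v:v\in V\}$, which gives (iii).
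\end{proof}

\section{First-order asymptotics across a single event}\label{S4}

We first work on a short window of the $\log n$ time scale. Fix $\overline x\in\mathcal P$, and define $A$, $B$, $S$ and the tight edges from $\overline x$. Let $\xi^\pm$, $U_w^-$ and $\phi$ be as in Lemma \ref{orbit}(ii). Let $\sigma\in(0,1]$ be a lower bound for all labels and for the gaps in all inequalities defining $\mathcal P$ that are strict at $\overline x$. Set
\begin{equation}\label{delta}
F:=1+\max_{v,\pm}|f_v^\pm|+\overline\alpha\Big(1+2\sum_{(u,v)\in E}\mu(u,v)\Big),\qquad0<\delta\le\frac{\sigma}{100F},\qquad\varepsilon:=F\delta .
\end{equation}
After a shift of time, the process runs on $[r_0,r_1]$, where $r_0=-\delta L+o(L)$ and $r_1=r_0+2\delta L$. It starts from deterministic states such that, for $n$ large,
\begin{equation}\label{init}
|L^{-1}\log^+Z_v(r_0)-\overline x_v|\le\varepsilon\quad(v\in V),
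\end{equation}
and such that $X(r_0)\to\xi^-$ and $e^{-f_w^-r_0}X_w(r_0)\to U_w^-$ for $w\in S\setminus R^-$. Let $y$ be a solution of \eqref{lin} with $y_v(r_0)\sim n^{-\overline x_v}Z_v(r_0)$.

\subsection{The large subpopulations}

\begin{lemma}\label{large}
With high probability, $|L^{-1}\log^+Z_v-\overline x_v|\le4\varepsilon$ on $[r_0,r_1]$ for all $v\in V$. Moreover, in probability,
\[
\sup_{[r_0,r_1]}|X-\phi|+\int_{r_0}^{r_1}|X-\phi|+\sum_{v\in A}\sup_{[r_0,r_1]}\Big|\frac{Z_v}{n^{\overline x_v}y_v}-1\Big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: An upper bound.} The drift of $Z_v$ is
\[
\Big(\lambda_v(X)-2\alpha_v(X)\sum_w\mu^{(n)}(v,w)\Big)Z_v+\sum_u2\alpha_u(X)\mu^{(n)}(u,v)Z_u .
\]
Let $\Phi:=\sum_vn^{-\overline x_v}Z_v$. Since $\overline x\in\mathcal P$, the drift of $\Phi$ is at most $F\Phi$ for large $n$. Thus $e^{-Fr}\Phi(r)$ is a non-negative supermartingale. As $\Phi(r_0)\le|V|n^\varepsilon$ and $e^{F(r_1-r_0)}=n^{2\varepsilon}$,
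\[
\mP\Big(\sup_{[r_0,r_1]}\Phi\ge n^{4\varepsilon}\Big)\le|V|n^{-\varepsilon}.
\]

\textbf{Step 2: Removing the noise.} Let $\zeta$ be the minimum of $r_1$ and the first time at which $\Phi\ge n^{4\varepsilon}$, or $|X-\phi|\ge1$, or $Z_v\le n^{\overline x_v-4\varepsilon}$ for some $v\in A$. Fix $v\in A$. Before $\zeta$ we have $Z_v\ge n^{\sigma-4\varepsilon}$. The ratio $\mu^{(n)}(u,v)Z_u/Z_v$ is at most $Cn^{8\varepsilon}$ on tight edges and $Cn^{8\varepsilon-\sigma}$ on slack edges. The jumps of $Z_v$ have size at most $2$ and total rate at most $Cn^{8\varepsilon}Z_v$.

Define $\Delta_v$ on $[r_0,\zeta]$ by
\[
\log Z_v(r)=\log Z_v(r_0)+\int_{r_0}^r\Big(\lambda_v(X)+\sum_{u\to v}2\alpha_u(X)\mu^{(n)}(u,v)\frac{Z_u}{Z_v}\Big)dr'+\Delta_v(r).
\]
Since $\log(1+h)=h+O(h^2)$, the process $\Delta_v$ is the sum of a drift and a martingale. The total variation of the drift and the predictable quadratic variation of the martingale are both at most $CLn^{12\varepsilon-\sigma}$. By Doob's inequality, with high probability
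\[
\max_{v\in A}\sup_{[r_0,\zeta]}|\Delta_v|\le n^{-\sigma/4}.
\]
We work on this event, intersected with $\{\sup\Phi<n^{4\varepsilon}\}$. The functions $\widetilde y_v:=n^{-\overline x_v}Z_ve^{-\Delta_v}$ are absolutely continuous on $[r_0,\zeta]$ and solve
\begin{equation}\label{tilde}
\dot{\widetilde y}_v=\lambda_v(X)\widetilde y_v+\sum_{u\to v}\widetilde q_{uv}\widetilde y_u,\qquad
\widetilde q_{uv}:=2\alpha_u(X)n^{\ell(u,v)}\mu^{(n)}(u,v)e^{\Delta_u-\Delta_v}.
\end{equation}

\textbf{Step 3: The environment.} Let $\psi_v:=\widetilde y_v$ for $v\in S$ and $\psi_v:=0$ otherwise. Outside $S$ we have $X_v\le n^{4\varepsilon-\sigma}$, so $|X-\psi|\le Cn^{-\sigma/4}$ on $[r_0,\zeta]$. No tight edge enters $S$. Hence $\psi$ solves \eqref{pert} with $e_v=\lambda_v(X)-\lambda_v(\psi)$, and $\int_{r_0}^\zeta|e|\le CLn^{-\sigma/4}$. Continue $\psi$ after $\zeta$ with $e=0$. Lemma \ref{orbit}(ii) applies to every sequence of perturbations obeying this bound, and therefore uniformly to all of them. Thus
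\[
\sup_{[r_0,\zeta]}|X-\phi|+\int_{r_0}^\zeta|X-\phi|\to0 .
\]

\textbf{Step 4: Conclusion.} It follows that $\int_{r_0}^\zeta|\lambda_v(X)-\lambda_v(\phi)|\to0$ and that $\widetilde q_{uv}/q_{uv}(\phi)\to1$ uniformly. Compare the variation of constants formulas for \eqref{tilde} and \eqref{lin}, all of whose terms are non-negative. Induction along the tight edges gives $\widetilde y_v/y_v\to1$ uniformly on $[r_0,\zeta]$. Furthermore
\[
y_v(r)\ge y_v(r_0)\Pi_v(r)/\Pi_v(r_0)\ge cn^{-3\varepsilon}.
\]
For large $n$, none of the three conditions defining $\zeta$ holds at time $\zeta$. Hence $\zeta=r_1$.
\end{proof}

\subsection{The small subpopulations}

For $v\in B$, let $N_v$ be a linear birth and death process with individual rates $\alpha_v(\phi(r))$ and $\beta_v(\phi(r))$, immigration rate $I_v(r)$, and $N_v(r_0)=Z_v(r_0)$. For $\eta_v\in[0,1]$, let $h_v$ solve
\[
-\dot h_v=\lambda_v(\phi)h_v-\alpha_v(\phi)h_v^2,\qquad h_v(r_1)=\eta_v .
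\]
By the backward Kolmogorov equation, $1-h_v(r)$ is the generating function, evaluated at $1-\eta_v$, of the size at time $r_1$ of a lineage started at time $r$. In particular $0\le h_v\le1$. Solving the linear equation for $1/h_v$ gives Kendall's formula \cite{K},
\begin{equation}\label{h}
h_v(r)=\frac1{\Pi_v(r)}\Big(\frac1{\eta_v\Pi_v(r_1)}+\int_r^{r_1}\frac{\alpha_v(\phi)}{\Pi_v}\Big)^{-1}.
\end{equation}
Since the immigrants form a Poisson process,
\begin{equation}\label{gf}
\E(1-\eta_v)^{N_v(r_1)}=(1-h_v(r_0))^{N_v(r_0)}\exp\Big(-\int_{r_0}^{r_1}I_vh_v\Big).
\end{equation}

\begin{lemma}\label{small}
Uniformly in $\eta\in[0,1]^B$,
\[
\E\prod_{v\in B}(1-\eta_v)^{Z_v(r_1)}-\prod_{v\in B}\E(1-\eta_v)^{N_v(r_1)}\longrightarrow0 .
\]
If $v\in B$, $Z_v(r_0)=0$ and no tight edge enters $v$, then $Z_v=0$ on $[r_0,r_1]$ with high probability.
\end{lemma}

\begin{proof}
As long as $Z_u\le n^{\overline x_u+4\varepsilon}$ for all $u$, the following transitions have total rate $O(n^{4\varepsilon-\sigma})$:
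\begin{itemize}
\item divisions of cells of $B$ with at least one mutant daughter;
\item mutations into $B$ along slack edges;
\item divisions with two mutant daughters, at least one of them in $B$.
\end{itemize}
This proves the last assertion. The other transitions affecting $Z_v$, $v\in B$, are deaths, divisions without mutation, and arrivals of one mutant at rate
\[
\widehat I_v:=\sum_{u\to v}2\alpha_u(X)\mu^{(n)}(u,v)\Big(1-\sum_w\mu^{(n)}(u,w)\Big)Z_u .
\]
Here $\overline x_u=\ell(u,v)$. By Lemma \ref{large}, there is a deterministic sequence $\omega_n\to0$ such that, with high probability, for all $r\in[r_0,r_1]$, $v\in B$ and $u\in V$,
\[
|X(r)-\phi(r)|+\int_{r_0}^r|X-\phi|\le\omega_n,\qquad|\widehat I_v(r)-I_v(r)|\le\omega_nI_v(r),\qquad Z_u(r)\le n^{\overline x_u+4\varepsilon}.
\]
Let $\zeta'$ be the first time one of these bounds fails, and consider
\[
\Psi(r):=\prod_{v\in B}(1-h_v(r))^{Z_v(r)}\exp\Big(-\int_r^{r_1}I_vh_v\Big)\in[0,1].
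\]
Suppose that $Z_v=z\ge1$, and denote the individual rates of division without mutation and of death by $\alpha'$ and $\beta'$. These jumps, together with the time derivative, give $(1-h_v)^{Z_v}$ the drift
\[
zh_v(1-h_v)^{z-1}\big[(\alpha_v(\phi)-\alpha')(1-h_v)-(\beta_v(\phi)-\beta')\big].
\]
The key bound is $zh(1-h)^{z-1}\le1$, which is uniform in $z$ and $h$. Arrivals and the exponential factor contribute $(I_v-\widehat I_v)h_v\Psi$ to the drift of $\Psi$. Before $\zeta'$, this drift is therefore bounded in absolute value by
\[
C|X-\phi|+Cn^{4\varepsilon-\sigma}+\omega_n\sum_{v\in B}I_vh_v\exp\Big(-\int_r^{r_1}I_vh_v\Big).
\]
Each term of the last sum has integral at most $1$. Dynkin's formula yields
\[
|\E\Psi(r_1)-\Psi(r_0)|\le C\omega_n+CLn^{4\varepsilon-\sigma}+\mP(\zeta'\le r_1).
\]
The right-hand side does not depend on $\eta$, and \eqref{gf} completes the proof.
\end{proof}

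\subsection{From one profile to the next}

\begin{definition}\label{fit}
A sequence of states $z^{(n)}$ \textit{fits} a profile at time $t$ if $z_v^{(n)}\sim M_v(t)$ for present traits, $\log^+z_v^{(n)}=o(L)$ for marginal traits, and $z_v^{(n)}\to0$ for absent traits.
\end{definition}

A convergence proved for all deterministic fitting initial states also holds for random states that fit in probability. One extracts almost surely convergent subsequences and applies the Markov property. We use this without further comment.

\begin{proposition}\label{regular}
Let $[t_1,t_2]$ lie in the open interval of a profile, and let the states at time $t_1L$ fit this profile at $t_1$. Then the three convergences of Theorem \ref{main}(i) hold in probability, uniformly on $[t_1,t_2]$.
\end{proposition}

\begin{proof}
The gaps in the strict inequalities are bounded below on $[t_1,t_2]$. We can therefore divide this interval into finitely many windows of length $2\delta$ satisfying \eqref{delta}. On each, take for $\overline x$ the value of $x$ at the center, and take $\phi\equiv\xi$.

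Suppose that the states fit at the start of a window. By (P3) and induction along tight edges, $n^{\overline x_v}y_v$ is uniformly equivalent to $M_v$ on the window. Lemma \ref{large} gives the claim for present traits, and Lemma \ref{small} gives it for absent traits. If $v$ is marginal, then $f_v<0$ and $I_v\le CL^C$, so $\E N_v(r_1)\le n^{o(1)}$. Lemma \ref{small}, with $\eta_v=n^{-c}$ and $c>0$ arbitrary, shows that $Z_v(r_1)\le n^{o(1)}$ in probability. The states thus fit at the end of the window, and we iterate. Finally, marginal traits stay below $n^{4F\delta}$ throughout, and $\delta$ is arbitrarily small.
\end{proof}

\begin{proposition}\label{cross}
Fix the construction up to an event $s$ at which it does not stop. Let $\delta<s-a$ satisfy \eqref{delta} with $\overline x=x(s)$. Suppose that the states at time $(s-\delta)L$ fit the incoming profile at $s-\delta$. Then the convergences of Theorem \ref{main}(ii) hold uniformly on $[s-\delta,s+\delta]$. Moreover, the process can be coupled with the outgoing profile so that its states at time $(s+\delta)L$ fit this profile at $s+\delta$, in probability.
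\end{proposition}

\begin{proof}
Shift time by $\tau$, so that $r_0=(s-\delta)L-\tau$. The conditions on the initial states hold, because $|\kappa_v^-|\le F-1$ and by the choice of $\vartheta$. By Proposition \ref{welldef}(i), we may use the solution $y$ from the construction. Lemma \ref{large} gives the first assertion and the fit for all $v\in A$.

Now fix $v\in B$. We first study $N_v(r_1)$, and drop the index $v$ from $N,I,\Pi,H,h$ and $\eta$. If $v$ is absent before $s$ and no tight edge enters it, then $N\equiv0$, in agreement with the construction. This covers invasions satisfying (T), and case (b) with $f=0$. In all remaining cases $\vartheta=0$, so $r_1=-r_0=\delta L$.

\textbf{Step 1: Cases (a) and (b).} We claim that $N(0)\le n^{o(1)}$ in probability. If $v$ is absent before $s$, then \eqref{dich} and \eqref{Ibound} show that with high probability no immigrant arrives before $-\sqrt L$. The later immigrants have on average $e^{O(\sqrt L)}$ descendants at time $0$. If $v$ is not absent before $s$, then $N(r_0)\le n^{o(1)}e^{\kappa_v^-r_0}$, and the same two estimates give
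\[
\E N(0)=\frac{N(r_0)}{\Pi(r_0)}+\int_{r_0}^0\frac I\Pi\le n^{o(1)} .
\]
This proves the claim. The individuals alive at time $0$ therefore have at most $n^{f\delta+o(1)}$ descendants at time $r_1$, in probability.

Let $N'$ count the descendants at $r_1$ of the immigrants arriving after $0$. It is a compound Poisson variable. A lineage started at time $r$ has, at time $r_1$, mean $\Pi(r_1)/\Pi(r)$ and second factorial moment $2\Pi(r_1)^2\Pi(r)^{-1}\int_r^{r_1}\alpha_v(\phi)/\Pi$. Hence
\begin{equation}\label{mom}
\E N'=\int_0^{r_1}I(r)\frac{\Pi(r_1)}{\Pi(r)}dr,\qquad
\operatorname{Var}N'\le CL\int_0^{r_1}I(r)\big(e^{f(r_1-r)}+e^{2f(r_1-r)}\big)dr .
\end{equation}

In case (b) we have $f<0$, and \eqref{Ibound} gives $\E N'\le n^{\max(k^+,f)\delta+o(1)}$. Thus $N(r_1)\le n^{o(1)}$ in probability if $k^+=0$, and $N(r_1)=0$ with high probability if $k^+<0$.

In case (a), $I((t-s)L)\sim(k^+-f)M_v^+(t)$ uniformly on $[s+\delta/2,s+\delta]$. By \eqref{Ibound}, the interval $[0,r_1/2]$ contributes negligibly to the mean. So $\E N'\sim M_v^+(s+\delta)=n^{k^+\delta+o(1)}$. The variance is at most $n^{\max(k^+,2f)\delta+o(1)}$, which is negligible compared with the squared mean. Therefore $N(r_1)/M_v^+(s+\delta)\to1$ in probability.

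\textbf{Step 2: Case (c).} Here $N(r_0)=0$. By \eqref{Ibound} and \eqref{modes}, the generating function \eqref{gf} changes by $o(1)$, uniformly in $\eta$, if $I$ is replaced by $\sum_iI_i$, where
\[
I_i(r):=\mathbf 1_{\{r\ge-\sqrt L\}}J_i(s+r/L)L^{\gamma_i}e^{\Lambda_ir}.
\]
The resulting process is a sum of independent processes $N_i$ with immigration rates $I_i$.

If $\rho_i=1$, then $\E N_i(r_1)\sim n^{f\delta}L^{\gamma_i+1}\int_s^{s+\delta}J_i$. Immigrants arriving before $\sqrt L$ contribute a fraction $O(L^{-1/2})$ of this mean. As in \eqref{mom}, the variance of the remainder is at most $CL^Cn^{2f\delta}e^{-f\sqrt L}$. Thus $N_i(r_1)$ is equivalent to its mean in probability.

If $\rho_i<1$, take $\eta=1-\exp(-pn^{-f\delta}L^{-\gamma_i/\rho_i})$ with $p>0$, and substitute $r=r'-\gamma_i(\log L)/\Lambda_i$. By \eqref{h},
\[
h(r)\to\Big(\frac{e^{fr'}}p+\frac\alpha f\Big)^{-1},\qquad h(r)\le\min(1,pe^{-fr'}).
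\]
Also $I_i(r)\to J_i(s)e^{\Lambda_ir'}$ and $I_i(r)\le Ce^{\Lambda_ir'}$. As $0<\Lambda_i<f$, dominated convergence gives
\[
\int I_ih\longrightarrow J_i(s)\int_\R\frac{e^{\Lambda_ir'}dr'}{e^{fr'}/p+\alpha/f}
=\frac{\pi J_i(s)}{\alpha\sin(\pi\rho_i)}\Big(\frac{\alpha p}f\Big)^{\rho_i}.
\]
The last equality uses $\int_0^\infty w^{\rho-1}(1+w)^{-1}dw=\pi/\sin(\pi\rho)$. This is the Laplace exponent of the coefficient of $L^{\gamma_i/\rho_i}$ in the $i$-th term of \eqref{birth}. Summing over $i$, we find that $N(r_1)n^{-f\delta}L^{-\theta_v^+}$ converges in law to $U_v^+(s+\delta)$.

\textbf{Step 3: Case (d), under (N).} Take $\eta=1-e^{-p/\Pi(r_1)}$ with $p\in(0,\infty]$. By \eqref{h},
\[
h(r)\to\frac1{\Pi(r)(p^{-1}+H(r))} .
\]
If $v$ is absent before $s$, then $N(r_0)=0$ for large $n$ and $D_v=0$. Otherwise $f_v^-<0$, so $\Pi(r_0)\to\infty$, and $N(r_0)/\Pi(r_0)\to D_v$. In both cases the first factor of \eqref{gf} tends to $\exp\big(-D_v/(p^{-1}+H(-\infty))\big)$.

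For $p<\infty$ we have $h\le\min(1,p/\Pi)$. By \eqref{dom}, \eqref{gf} and \eqref{LT}, $N(r_1)/\Pi(r_1)$ converges in law to $Y_v$.

For $p=\infty$, \eqref{gf} equals $\mP(N(r_1)=0)$. We have $h\le1$, and $h\le C/\Pi$ on $\R_-$. If $k^+<0$, dominated convergence shows that this probability tends to $e^{-|\nu_v|}$. If $k^+\ge0$, then $|\nu_v|=\infty$, and Fatou's lemma gives the same conclusion. Hence $\mP(N(r_1)=0)\to\mP(Y_v=0)$.

\textbf{Step 4: The coupling.} Lemma \ref{small} is uniform in $\eta$. All the bounds in probability, limit laws and extinction probabilities above therefore hold for $Z_v(r_1)$ as well, with independent limits for different $v\in B$.

In cases (c) and (d), the limit variable determines the outgoing profile of $v$. In (c) this is because $U_v^+$ is a given polynomial plus a random constant. Couple the vector of rescaled sizes with its limit so that their difference tends to $0$ in probability. It remains to check absence in case (d). We have $\mP(Z_v(r_1)=0,\,Y_v>0)\to0$ and $\mP(Z_v(r_1)=0)\to\mP(Y_v=0)$. Consequently $\mP(Y_v=0,\,Z_v(r_1)>0)\to0$.
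\end{proof}

\section{First-order asymptotics along the whole trajectory (Theorem \ref{main})}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: The initial cell.} Apply Lemmas \ref{large} and \ref{small} with $\overline x=0$ and $\phi\equiv0$, on a window of length $\delta L$ with $\delta$ small. There are no tight edges, so with high probability no mutant appears. The process $N_0$ is a homogeneous birth and death process started from one individual. By \eqref{h} and \eqref{gf}, $n^{-\lambda_0(0)\delta}Z_0(\delta L)$ converges in law to $W$, and $\mP(Z_0(\delta L)=0)\to\mP(W=0)$. As in Step 4 of Proposition \ref{cross}, we obtain a coupling in which $Z(\delta L)$ fits the initial profile at $\delta$.

\textbf{Step 2: Finitely many events.} Fix $m\in\mathbb N$, and let $\delta\le1/m$ be small enough for Step 1, with $5F\delta\le1/m$ in that step. Call an event $s_j<T^*$, $j\ge1$, \textit{good} if $s_j-s_{j-1}>2\delta$, if \eqref{delta} holds at $s_j$, and if $5F_j\delta\le1/m$. This property is determined by the construction before the variables of event $j$ are drawn. Choose $\delta$ so small that, with probability at least $1-1/m$, all events $s_j<T^*$ with $j\le m$ are good.

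We build the process and the limit together. Suppose that the states at time $(s_j+\delta)L$ fit the $j$-th profile in probability. Conditionally on everything constructed so far, run the process until $(s_{j+1}-\delta)L$ if this time is later, or for a further time $mL$ if $s_{j+1}=\infty$. Proposition \ref{regular} applies to this stretch. If $j<m$ and $s_{j+1}$ is good, run the process until $(s_{j+1}+\delta)L$, and draw the next profile using the coupling of Proposition \ref{cross}. Otherwise, continue the process and the construction independently.

The couplings can be chosen measurably in the past. For example, take optimal couplings for the cost $|y-y'|\wedge1$: for a bounded continuous cost on a Polish space, an optimal coupling can be selected as a measurable function of its marginals \cite[Corollary 5.22]{V}. Each stretch has a duration determined by the past, and follows the Markov dynamics given the past. So the process has the law of $Z^{(n)}$. Likewise, each new profile has the prescribed conditional law. The law of the limit does not depend on $n$, so after each step we may realize the couplings for all $n$ with the same limit, taking them conditionally independent given it. This justifies the use of subsequences at the next step.

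On the stretches between windows, Proposition \ref{regular} gives (i) and (iii). It also gives (ii) there, by Proposition \ref{welldef}(i) and the convergence of $\phi_j$ at $\pm\infty$. On the windows, Proposition \ref{cross} gives (ii), and Lemma \ref{large} bounds the error in (iii) by $5F_j\delta\le1/m$.

\textbf{Step 3: Diagonal argument.} For each $m$ we have obtained a coupling and an integer $n_m$ with the following property. For $n\ge n_m$, with probability at least $1-2/m$, the errors in (i) and (ii), for $j\le m$ and $\epsilon=1/m$, are at most $2/m$. The same holds for the error in (iii) up to time $\min(m,\,s_m-1/m,\,T^*-1/m)$, where $s_m=\infty$ if it is not defined. Take $n_m$ increasing, and use the $m$-th coupling for $n_m\le n<n_{m+1}$. Make the processes conditionally independent given the limit. On $\{T<T^*\}$ only finitely many events precede $T$, so all three assertions follow.
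\end{proof}

\begin{proof}[Proof of Corollary \ref{times}]
We have $\phi_{j,w}(-\infty)=0$, and the level $\epsilon$ is first reached at $\Theta$ with positive derivative. The convergence therefore follows from Theorem \ref{main}(ii). With one invader, let $\phi^*$ be the solution of \eqref{phi} with $U_w^-=1$. By uniqueness, $\phi_j(r)=\phi^*(r+(\log U_w^-)/f_w^-)$. Finally $\dot\phi_w^*>0$ near $-\infty$, because $f_w^->0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLV}]
Suppose that $c+c^\top$ is positive definite. An equilibrium with support $R$ equals $c_{RR}^{-1}g_R$ on $R$. For $v\notin R$, the fitness is $g_v-c_{vR}c_{RR}^{-1}g_R$. So all equilibria are non-resonant when $g$ avoids finitely many hyperplanes.

Fix $S\subset V$. For small $h>0$, the map $\xi\mapsto((\xi_v+h\lambda_v(\xi))_+)_{v\in S}$ is a Euclidean contraction of $\R_+^S$. Its fixed point $\xi^S$ is an equilibrium with $\lambda_v(\xi^S)\le0$ for $v\in S$. By non-resonance this inequality is strict outside the support $R$ of $\xi^S$. The Jacobian on $R$ is $-\operatorname{diag}(\xi_R^S)c_{RR}$, for which $\sum_{v\in R}p_v^2/\xi_v^S$ is a strict quadratic Lyapunov function. Thus $\xi^S$ is stable in $S$. Along a solution with support $S$,
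\[
\frac d{dr}\sum_{v\in S}(\xi_v-\xi_v^S\log\xi_v)=-(\xi-\xi^S)^\top c\,(\xi-\xi^S)+\sum_{v\in S}\xi_v\lambda_v(\xi^S)\le-c_0|\xi-\xi^S|^2
\]
for some $c_0>0$. The solution is therefore bounded, hence Lipschitz, and $\int_0^\infty|\xi-\xi^S|^2<\infty$. It converges to $\xi^S$. Every invasion is thus admissible.

If $c$ is symmetric, $\xi^S$ is the unique maximizer of $g^\top\xi-\frac12\xi^\top c\,\xi$ on $\R_+^S$. This function increases strictly at each invasion, since an invader has positive fitness at $\xi^-$. There are finitely many equilibria, hence finitely many invasions, and Proposition \ref{welldef}(iii) concludes.

If $c_{vw}\equiv c_0$, take the $g_v$ non-zero and distinct. All equilibria then have at most one trait and are non-resonant. The solutions of \eqref{ODE} are
\[
\xi_v(r)=\xi_v(0)e^{g_vr}\Big(1+c_0\sum_u\xi_u(0)\frac{e^{g_ur}-1}{g_u}\Big)^{-1}.
\]
Each invasion ends at the equilibrium of the trait of $S$ with the largest $g_v$, which is stable in $S$. The value of $g$ at the resident increases strictly, and we conclude as before.
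\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{orbit}]
Write $R=R^-$, $Q=S\setminus R$ and $f_*=\min_{w\in Q}f_w^-$, with $f_*=1$ if $Q=\emptyset$. By Lyapunov's theorem, there is a scalar product on $\R^R$ for which the Jacobian $\mathcal J$ at $\xi^-$ satisfies $\langle\mathcal Jp,p\rangle\le-2c|p|^2$. Since the vector field is $C^1$, there is a convex neighborhood $\mathcal N$ of $\xi^-$ in $\R_+^S$ with the following property. If $\psi$ solves the equation in \eqref{pert} and $\chi$ solves \eqref{ODE}, then while both are in $\mathcal N$,
\[
\frac d{dr}|\psi_R-\chi_R|\le-c|\psi_R-\chi_R|+C|\psi_Q-\chi_Q|+C|e|\quad\text{almost everywhere}.
\]
On an interval $[r,r']$ where both stay in $\mathcal N$, integration gives
\begin{equation}\label{contr}
\sup_{[r,r']}|\psi_R-\chi_R|+\int_r^{r'}|\psi_R-\chi_R|\le C\Big(|\psi_R(r)-\chi_R(r)|+\int_r^{r'}\big(|\psi_Q-\chi_Q|+|e|\big)\Big).
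\end{equation}

\textbf{Step 1: Existence.} Let $\psi^n$ solve \eqref{pert} with initial values as in (ii). Such sequences exist, for instance with $e^n=0$. Fix $K$ large. As long as $r\le-K$, $\psi^n\in\mathcal N$ and $\psi_w^n(r)\le2U_w^-e^{f_w^-r}$ for $w\in Q$, apply \eqref{contr} with $\chi\equiv\xi^-$, and then integrate the equation for $\log\psi_w^n$. This yields
\begin{equation}\label{early}
\sup|\psi^n-\xi^-|+\int|\psi^n-\xi^-|+\sum_{w\in Q}\sup\Big|\log\frac{\psi_w^n(r)}{U_w^-e^{f_w^-r}}\Big|\le Ce^{-f_*K}+o(1),
\end{equation}
with $C$ independent of $K$. For $K$ and $n$ large, this bound prevents the last two conditions from failing before $-K$. So \eqref{early} holds on $[r_n,-K]$.

The increments of $\psi^n$ there are at most $C|r-r'|+o(1)$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly on $(-\infty,-K]$ to a solution of \eqref{ODE}. This solution extends to $\R$, because $\lambda_v\le\overline\alpha$. As \eqref{early} holds for all large $K$, it satisfies \eqref{phi} and the integrability in (i).

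\textbf{Step 2: Uniqueness.} Let $\phi$ and $\chi$ both satisfy \eqref{phi}, and set $\Delta:=\sum_{w\in Q}\sup_{r\le-K}|\log(\phi_w/\chi_w)|<\infty$. For large $K$,
\[
\int_{-\infty}^{-K}|\phi_Q-\chi_Q|\le C\Delta e^{-f_*K}.
\]
By \eqref{contr} with $r\to-\infty$, the same bound holds for $\phi_R-\chi_R$. Since $\log(\phi_w/\chi_w)\to0$ at $-\infty$, integrating its derivative gives $\Delta\le C\Delta e^{-f_*K}$. Thus $\Delta=0$ for large $K$, and $\phi=\chi$.

\textbf{Step 3: Proof of (ii).} By Steps 1 and 2, $\psi^n(-K)\to\phi(-K)$. Gronwall's lemma gives uniform convergence on $[-K,K]$. Inequality \eqref{contr} also holds near $\xi^+$, with $S$ in place of $R$ and $Q$ empty. Applied to $\phi$ and $\xi^+$, it gives $\int_0^\infty|\phi-\xi^+|<\infty$. Applied to $\psi^n$ and $\phi$ for large $K$, it shows that $\psi^n$ remains near $\xi^+$ after $K$, and that the supremum and the integral of $|\psi^n-\phi|$ on $[K,\infty)$ tend to $0$. On $[r_n,-K]$ they are at most $Ce^{-f_*K}+o(1)$, by \eqref{early}. Let $n\to\infty$ and then $K\to\infty$.
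\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
By variation of constants, $G_{uv}(r,r')$ is the sum, over the tight paths $u=v_0\to\cdots\to v_j=v$, of
\begin{equation}\label{path}
\int_{r=t_0<t_1<\cdots<t_j<t_{j+1}=r'}\ \prod_{i=1}^jq_{v_{i-1}v_i}(\phi(t_i))\prod_{i=0}^j\frac{\Pi_{v_i}(t_{i+1})}{\Pi_{v_i}(t_i)}\,dt_1\cdots dt_j .
\end{equation}
Consider this integral on $[0,r]$ as $r\to\infty$. For $j=0$ it is $\Pi_u(r)\sim ce^{f_u^+r}$. Suppose that a path contributes $P(r)\sim cr^me^{\Lambda r}$, and append an edge $z\to w$. Write $q=q_{zw}$ and $f=f_w^+$. The new contribution is
\[
\Pi_w(r)\int_0^r\frac{q(\phi)P}{\Pi_w}\sim
\begin{cases}
q(\xi^+)P(r)/(\Lambda-f)&\text{if }f<\Lambda,\\[2pt]
q(\xi^+)\,rP(r)/(m+1)&\text{if }f=\Lambda,\\[2pt]
\Pi_w(r)\int_0^\infty q(\phi)P/\Pi_w&\text{if }f>\Lambda.
\end{cases}
\]
Induction on the length, followed by summation over paths, gives the second equivalence in \eqref{G} and the value of $C_{uv}^+$. Reversing time and the path in \eqref{path} gives the first.

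On either half-line, \eqref{path} is at most a constant times the same integral with $\phi$ replaced by $\xi^\pm$. The latter depends only on $r'-r$. The asymptotics just proved, applied to this constant environment, give the stated bound.
\end{proof}

\end{document}
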